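\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Quest}[Th]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CS}{\mathcal{S}}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Finite groups with large families of embeddings into the Cremona group of rank three}
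\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krylov showed that $\CA_5$ has families of pairwise non-conjugate embeddings into $\Cr_3(\C)$ of arbitrarily large dimension. I determine exactly which groups share this property among the groups of odd order, the finite subgroups of $\Cr_2(\C)$, and the finite simple groups. For all other groups in these classes the dimension of a family is bounded by an absolute constant. For $\CA_5$ itself I construct two further kinds of large families and show that there is no fourth kind.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Cr_n$ be the \emph{Cremona group} of birational self-maps of $\PP^n$. The conjugacy classes of finite subgroups of $\Cr_2$ are largely understood \cite{DI}. In rank three there are results for special classes of groups. Prokhorov \cite{Pr12} found the six non-abelian finite simple subgroups of $\Cr_3$, and showed that the three which do not embed into $\Cr_2$ have finitely many conjugacy classes. In the opposite direction, $\CS_4$ has a continuous family of classes \cite{ACPS}, and $\CA_5$ has arbitrarily large ones.

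\begin{Th}[{Krylov, \cite[Theorem 1.3]{Kr}}]\label{Krylov}
The group $\CA_5$ admits families of pairwise non-conjugate embeddings into $\Cr_3$ of dimension $2n-3$ for all $n\ge 2$.
\end{Th}

By a \emph{family} of embeddings of $G$ with base $T$ I mean a birational action of $G$ on $\PP^3\times T$ over $T$ which restricts to a faithful birational action on every fiber. I say that $G$ has \emph{unbounded moduli} if for every $d$ it has a $d$-dimensional family of embeddings into $\Cr_3$ with pairwise non-conjugate images.

\begin{Quest}\label{Q}
Which finite groups have unbounded moduli?
\end{Quest}

The main result answers this for three classes of groups.

\begin{Th}\label{Main}
The following groups have unbounded moduli:
\begin{enumerate}
\item[(A)] the finite subgroups of $\Cr_2$ of even order;
\item[(B)] $(\Z/3)^j\times\Z/3n$ with $0\le j\le 3$, and $(\Z/5)^j\times \Z/5n$ with $0\le j\le 1$, where $n\ge1$;
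\item[(C)] $B\rtimes\langle\sigma\rangle$, where $\sigma$ is an automorphism of order $3$ of the algebraic group $(\C^*)^3$ and $B$ is a finite $\sigma$-invariant subgroup.
\end{enumerate}
Conversely, there is an absolute constant $c$ with the following property. Let $G$ be a finite group which has odd order, or embeds into $\Cr_2$, or is simple. If $G$ is not in the list, then every family of pairwise non-conjugate embeddings $G\hookrightarrow\Cr_3$ has dimension at most $c$.
\end{Th}

\begin{Cor}\label{MainCor}
\begin{enumerate}
\item A finite subgroup of $\Cr_2$ fails to have unbounded moduli if and only if it is isomorphic to $\Z/l\times\Z/n$, where $l\mid n$, $n$ is odd, and either $l\ge7$ or $\gcd(n,15)=1$.
\item The finite simple groups with unbounded moduli are exactly $\Z/2$, $\Z/3$, $\Z/5$, $\CA_5$, $\CA_6$ and $\PSL_2(7)$.
\item The order of any finite group with unbounded moduli is divisible by $2$, $3$ or $5$.
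\end{enumerate}
\end{Cor}

In particular, the embeddings of $\CA_6$ and $\PSL_2(7)$ do not form discrete families, contrary to \cite[Conjecture 1.4]{Kr}. Most of the paper is devoted to groups of odd order and to the converse statement.

\subsection{The families of embeddings of $\CA_5$}
The families of Theorem \ref{Krylov} come from the quadric fibrations $a(t)w^2=xz-y^2$, on whose base $\CA_5$ acts trivially. The \emph{number of moduli} of an embedding is the least transcendence degree of a field over which one of its conjugates is defined.

\begin{Th}\label{A5}
Consider the following types of faithful actions of $\CA_5$ on $F=\C(\PP^3)$:
\begin{enumerate}
\item[(a)] the actions coming from Krylov's quadric fibrations;
\item[(b)] $F=R(z)$, where $R\cong\C(x,y)$ is invariant and $\CA_5$ acts faithfully on $R$;
\item[(c)] $F=k(x,y)$, where $k\cong\C(t)$ is invariant and $\CA_5$ acts faithfully on $k$.
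\end{enumerate}
Then the following holds.
\begin{enumerate}
\item Each of the types (b) and (c) contains families of every dimension with pairwise non-conjugate images. The families of type (c) can be chosen so that no member is of type (a) or (b).
\item There is a constant $c$ such that every action with more than $c$ moduli is of type (a), (b) or (c).
\end{enumerate}
\end{Th}

Assertion (2) uses the recent proof of Shokurov's conjecture on conic bundles \cite{CKPZ}. No other result of this paper depends on it.

The upper bounds rest on the fact that Sarkisov links over a point are bounded. I take this use of boundedness from Blanc, Lamy and Zimmermann \cite{BLZ}. Prokhorov and Shokurov \cite{PS}, following Iskovskikh, use the Sarkisov program to decide rationality of conic bundles outside a bounded family, and Proposition \ref{rational}(2) is a weak statement of the same kind. For the groups (C) I use an example and an invariant from \cite{CKK,KTT}.

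\subsection*{Notations and conventions}
The ground field is $\C$ unless another one is named. I write $\rho$ for the Picard rank, $\overline Y$ for the extension of $Y$ to the algebraic closure, $\omega$ for a primitive cube root of unity, and $H_{27}$ for the non-abelian group of order $27$ and exponent $3$. I use freely that over $\C(t)$ the Brauer group vanishes, torsors under tori are trivial, and smooth projective geometrically rational surfaces have points. Lists of finite groups acting on rational surfaces are taken from \cite{DI}.

\section{The number of moduli}

An \emph{object} is a variety or a function field with finitely many algebraic data, such as subvarieties, subfields, Brauer classes, or an action of a given finite group.

\begin{Def}
The \emph{number of moduli} $m(O)$ of an object $O$ is the least transcendence degree over $\Q$ of an algebraically closed subfield of $\C$ over which an object isomorphic to $O$ is defined.
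\end{Def}

The function $m$ is bounded on a bounded family. The first assertion below is a standard descent criterion, compare \cite{GD}. I often use it without reference.

\begin{Lemma}\label{descent}
\begin{enumerate}
\item If $O$ determines $O'$ up to countably many isomorphism classes, by a rule commuting with $\Aut(\C)$, then $m(O')\le m(O)$.
\item Let $V$ be a projective variety, possibly with a marked divisor. Adding a regular action of a finite group $G$ does not change $m(V)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Let $O$ be defined over an algebraically closed countable field $L$. Write $O'=O'_t$ for a family over an $L$-variety $T$ and a point $t\in T(\C)$ which is generic over $L$. The generic points form one $\Aut(\C/L)$-orbit, so their fibers fall into countably many classes. Hence, among uncountably many pairwise independent generic points, two have isomorphic fibers. Spreading out, $O'_s\cong O'_{s'}$ for all $(s,s')$ in a dense open $L$-subset of $T\times T$. This subset contains a point $(t,s')$ with $s'\in T(L)$.

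(2) The group scheme $\Aut V$ has countably many components. Its orbits on $\Hom(G,\Aut V)$ are open, because $H^1(G,\operatorname{Lie}\Aut V)=0$. So there are countably many orbits, and (1) applies.
\end{proof}

A family of objects $O_t$, $t\in T$, has \emph{defect at most $e$} if the parameters giving any one isomorphism class lie in a countable union of subvarieties of dimension at most $e$.

\begin{Lemma}\label{defect}
If such a family is defined over a countable field $L_0$, then $m(O_t)\ge\trdeg_{L_0}L_0(t)-e$. In particular, a $d$-dimensional family of pairwise non-conjugate embeddings has a member with at least $d$ moduli.
\end{Lemma}
\begin{proof}
Let $O_t$ be definable over $L$. All points of the $\Aut(\C/LL_0)$-orbit of $t$ give objects isomorphic to $O_t$. This orbit contains the very general points of a subvariety of dimension at least $\trdeg_{L_0}L_0(t)-\trdeg_\Q L$.
\end{proof}

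\begin{Lemma}\label{slice}
Fix numbers $e$ and $c_0$. Suppose that for arbitrarily large $D$ there are a family of embeddings $\varphi_t\colon G\hookrightarrow\Cr_3$ and a family of objects $O_t$ of defect at most $e$, over the same $D$-dimensional variety $T$. Suppose that on $T^*=\{t\mid m(O_t)>c_0\}$ the conjugacy class of $\varphi_t$ determines $O_t$ up to finitely many isomorphism classes. Then $G$ has unbounded moduli, and the required families can be found inside $T^*$.
\end{Lemma}
\begin{proof}
Take $D>2d+c_0+e$. I may assume that $T$ is affine and that everything is defined over a countable field $L_0$. Let $T'$ be a component of the intersection of $T$ with a very general affine subspace of codimension $D-d$. It has dimension $d$ and misses all $L_0$-subvarieties of dimension at most $c_0+e$. Thus $T'\subset T^*$ by Lemma \ref{defect}.

Fix $t\in T^*$. Since $\Aut G$ is finite, the points $t'\in T^*$ with $\varphi_{t'}(G)$ conjugate to $\varphi_t(G)$ lie in countably many subvarieties of dimension at most $e$. They are permuted by $\Aut(\C/L_0(t))$, so every such pair $(t,t')$ lies on an $L_0$-subvariety of $T\times T$ of dimension at most $D+e$. Passing through two distinct points imposes $2(D-d)>D+e$ conditions on the subspace. Hence $T'$ contains no such pair with $t\ne t'$.
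\end{proof}

\section{Rigidity results}

In this section $F$ is the function field of a rationally connected threefold.

\subsection{Pencils and rulings}

\begin{Def}
Consider subfields containing $\C$ which are algebraically closed in $F$. Such a subfield $k$ is a \emph{pencil} if $F=k(Y)$ for a geometrically rational surface $Y$ over $k$. Such a subfield $R$ is a \emph{ruling} if $F$ is the function field of a conic over $R$. The \emph{graph} of $F$ has the pencils and the rulings as vertices, and the inclusions $k\subset R$ as edges.
\end{Def}

Pencils and rulings are purely transcendental over $\C$. The pair $(F,R)$ is equivalent to the pair $(R,\alpha)$, where $\alpha\in\Br(R)[2]$ is the class of the conic. For a smooth projective model $S$ of $R$, let $\Delta_S$ be the ramification curve of $\alpha$. The pair $(S,\Delta_S)$ determines $\alpha$ up to finitely many choices, since $\Br(S\setminus\Delta_S)[2]$ is finite.

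If $k\subset R$, then $R=k(x)$. Let $r(k,R)$ be the degree of the ramification divisor of $\alpha$ on $\PP^1_k$. A relatively minimal conic bundle model of $F$ over $\PP^1_k$ has $K^2=8-r(k,R)$.

\begin{Th}[{Segre, Manin, Iskovskikh; see \cite{Isk}}]\label{surfaces}
Let $k$ be a pencil and $F=k(Y)$.
\begin{enumerate}
\item The surface $Y$ is $k$-rational if it is a del Pezzo surface of degree at least $5$, or if $r(k,R)\le3$ for some ruling $R\supset k$. It is not $k$-rational if it is minimal with $K_Y^2\le4$, or if $r(k,R)\ge4$ for some $R$.
\item If $r(k,R)\ge8$, then $R$ is the only ruling containing $k$, and $Y$ is not birational to a del Pezzo surface.
\item If $Y$ is a del Pezzo surface of degree at most $3$ with $\rho(Y)=1$, then every Mori fiber space over $k$ birational to $Y$ is isomorphic to $Y$.
\end{enumerate}
\end{Th}

For del Pezzo surfaces a sharper form of the next lemma is proved in \cite{ST}.

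\begin{Lemma}\label{finite}
Suppose $Y$ is not $k$-rational. Then there are finitely many rulings containing $k$ up to $\Aut(F/k)$, and finitely many del Pezzo surfaces with $\rho=1$ birational to $Y$.
\end{Lemma}
\begin{proof}
The Mori fiber spaces birational to $Y$ have $K^2\le4$ and are connected by the links of \cite[Theorem 2.6]{Isk}. Bertini and Geiser involutions do not change the del Pezzo surface, and elementary transformations do not change the ruling. Two kinds of links remain.

The first is the blow up of a $k$-point $P$ on a quartic del Pezzo surface, or its inverse. The fibers of the resulting conic bundle are cut out by the hyperplanes $T_PQ$, where $Q$ runs through the quadrics containing the surface. The singular fibers correspond to the five singular quadrics, and these five points of $\PP^1$ determine the quartic surface over $\bar k$.

The second exchanges two conic bundles on a del Pezzo surface of degree $1$, $2$ or $4$. Over $\bar k$ they are swapped by an automorphism: the Bertini involution, the Geiser involution, or a sign change of a diagonalizing coordinate.

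Thus all the conic bundles have the same configuration of $r\ge4$ degenerate fibers over $\bar k$, and all the del Pezzo surfaces are isomorphic over $\bar k$. Moreover, all the Picard groups have the same splitting field $k'$. Such a configuration has finitely many forms whose points are defined over $k'$, and such a surface has finitely many forms whose lines are defined over $k'$. Finally, the residues of $\alpha$ are given by subfields of $k'$, and they determine $\alpha$ because $\Br k=0$.
\end{proof}

\subsection{The Sarkisov program}

\begin{Prop}\label{Sarkisov}
There is an absolute constant $c_0$ with the following property. If $m(F,v)>c_0$ for all vertices $v$ of some connected component of the graph of $F$, then the graph is connected and $F$ is not rational.
\end{Prop}
\begin{proof}
I use the Sarkisov program in the form of \cite[Section 3 and Theorem 4.28]{BLZ}. Any two Mori fiber spaces with function field $F$ are joined by a chain $X_0/B_0,\dots,X_n/B_n$ with contractions $B_{i-1}\to Z_i\leftarrow B_i$, in which $X_{i-1}$ and $X_i$ are dominated by a rank $2$ fibration over $Z_i$. The general fiber of a rank $2$ fibration is isomorphic in codimension one to a terminal weak Fano variety.

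If $\dim Z_i>0$, then $\C(Z_i)$ is a vertex, and it is equal or adjacent to each of $\C(B_{i-1})$ and $\C(B_i)$. If $Z_i$ is a point, then the map to $B_{i-1}$ is one of the finitely many rational contractions of a terminal weak Fano threefold. These threefolds are bounded \cite{Bir}, so $m(F,\C(B_{i-1}))\le c_0$ for an absolute constant $c_0$.

By the relative minimal model program, every component of the graph contains the function field of the base of a Mori fiber space. A chain starting in the given component never meets a link over a point. So it reaches neither another component nor the Mori fiber space $\PP^3\to\mathrm{pt}$.
\end{proof}

\begin{Cor}\label{rigid}
Let $Y$ be a del Pezzo surface of degree at most $3$ over $k\cong\C(t)$, with $\rho(Y)=1$ and $m(Y/k)>c_0$. Then $k$ is the only vertex of the graph of $k(Y)$. In particular, the field $k(Y)$ determines the object $Y/k$.
\end{Cor}
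\begin{proof}
By Theorem \ref{surfaces}(3) the vertex $k$ is isolated and $(k(Y),k)$ determines $Y/k$. Apply Proposition \ref{Sarkisov}.
\end{proof}

\subsection{Fibrations on a rational threefold}

\begin{Lemma}\label{two}
Suppose that a ruling $R$ contains pencils $k\ne k_1$ with $4\le r(k,R)\le7$ and $r(k_1,R)\le7$. Then $m(F,R,k)$ is bounded by an absolute constant.
\end{Lemma}
\begin{proof}
Put $r=r(k,R)$. Choose a model $S=\mathbb F_n$ of $R$ whose projection defines $k$. Let $f$ be a fiber and let $\Delta^h$ be the horizontal part of $\Delta_S$. The elementary transformation at a point of multiplicity $\mu>r/2$ changes $p_a(\Delta^h)$ by $\binom{r-\mu}2-\binom\mu2<0$. Since $p_a(\Delta^h)\ge1-r$, I may assume that all multiplicities of $\Delta^h$ are at most $r/2$.

Let $\Delta$ be the union of $\Delta^h$ and of those fibers in $\Delta_S$ which meet $\Delta^h$ in $r$ distinct points. Its multiplicities are still at most $r/2$, as $r\ge4$. Write $K_S+\frac2r\Delta\equiv lf$. Let $\pi\colon S'\to S$ resolve the pencil $k_1$, let $f_1$ be a general fiber of that pencil, and let $\Delta'$ be the proper transform of $\Delta$. By the bound on multiplicities, $K_{S'}+\frac2r\Delta'-\pi^*(K_S+\frac2r\Delta)$ is effective. Hence
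$$
l\,(\pi^*f\cdot f_1)\le\Big(K_{S'}+\frac2r\Delta'\Big)\cdot f_1\le-2+\frac{14}r\le\frac32 .
$$
Since $\pi^*f\cdot f_1\ge1$, this gives $l\le 3/2$. Intersecting with the negative section gives $l\ge n-2-2n/r\ge n/2-2$, so $n\le7$.

Thus $\Delta$ has bounded degree on one of finitely many surfaces. The number of fibers meeting $\Delta^h$ in fewer than $r$ points is then bounded too, so $(S,\Delta_S)$ lies in a bounded family.
\end{proof}

\begin{Prop}\label{rational}
Suppose that $F$ is rational. There is an absolute constant $c_1$ such that:
\begin{enumerate}
\item $m(F,k)\le c_1$ for every pencil $k$ such that $4\le r(k,R)\le7$ for all rulings $R\supset k$;
\item $m(F,R)\le c_1$ for every ruling $R$ such that $r(k,R)\ge4$ for all pencils $k\subset R$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) By Proposition \ref{Sarkisov} there is a path $k=v_0,v_1,\dots,v_n$ with $m(F,v_n)\le c_0$. Take a shortest one. I may assume $n\ge1$, and I put $R=v_1$. By Lemma \ref{two} I may also assume that $k$ is the only pencil in $R$ with $r\le7$. Then $m(F,k)\le m(F,R)$, which settles the case $n=1$. If $n\ge2$, then $r(v_2,R)\ge8$, so $R$ is the only neighbor of $v_2$. Hence $n=2$ and $m(F,R)\le m(F,v_2)\le c_0$.

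(2) Suppose $r(k,R)\le7$ for some $k$. Then (1) applies to $k$ by Theorem \ref{surfaces}, and $m(F,R)\le m(F,k)$ by Lemma \ref{finite}. Otherwise the component of $R$ consists of $R$ and the pencils in it, and each of these determines $R$. Then $m(F,R)\le c_0$ by Proposition \ref{Sarkisov}.
\end{proof}

The next lemma is an equivariant case of the minimal model program of Chan and Ingalls \cite{CI}.

\begin{Lemma}\label{base}
Let a finite group $G$ act on a ruling $R$ preserving $\alpha$. Then $R$ has a smooth projective $G$-model $S$ such that one of the following holds:
\begin{enumerate}
\item a $G$-equivariant map $S\to\PP^1$ defines a pencil $k$ with $r(k,R)\le3$;
\item $S$ is a del Pezzo surface with $\rho^G(S)=1$, and $-(2K_S+\Delta_S)$ is ample;
\item $S$ is determined by $(R,\alpha)$, and $2K_{S'}+\Delta_{S'}$ is pseudo-effective on every smooth projective model $S'$. In particular $r(k,R)\ge4$ for all pencils $k\subset R$.
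\end{enumerate}
\end{Lemma}
\begin{proof}
Take a $G$-model $S$ on which $\Delta_S$ has simple normal crossings. Blow up the nodes whose exceptional curves are unramified. The only exceptional divisors of non-positive discrepancy for $(S,\frac12\Delta_S)$ are now the blow ups of the remaining nodes. They have discrepancy $0$ and are ramified. So for every smooth model $\pi\colon S'\to S$ one has
\begin{equation}\label{Zar}
2K_{S'}+\Delta_{S'}=\pi^*(2K_S+\Delta_S)+E,
\end{equation}
where $E\ge0$ and the support of $E$ is the whole exceptional locus.

Run the $G$-equivariant $(K_S+\frac12\Delta_S)$-minimal model program. It preserves \eqref{Zar}. Every component $C$ of $\Delta_S$ satisfies $(K_S+\Delta_S)\cdot C\ge0$. Indeed, if $p_a(C)=0$, then the residue of $\alpha$ along $C$ has at least two branch points, and these lie on other components. Therefore every curve which is negative for $2K_S+\Delta_S$ is negative for $K_S$, and the surfaces remain smooth.

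If the result is a Mori fiber space, then (1) or (2) holds. Otherwise $2K_S+\Delta_S$ is nef and \eqref{Zar} is the Zariski decomposition. Then $S$ is obtained from any sufficiently high model by contracting the negative part, which gives (3).
\end{proof}

\section{Groups with a bounded number of moduli}

Let a finite group $G$ act faithfully on $F=\C(\PP^3)$. By the equivariant minimal model program \cite{Pr21}, the action comes from a terminal Fano threefold, a conic bundle, or a del Pezzo fibration. In the first case $m(F,G)$ is bounded by \cite{Bir} and Lemma \ref{descent}(2). Here and below, ``bounded'' means bounded by an absolute constant.

If $G$ is simple, then in the other two cases it acts faithfully on the base or on the general fiber, so it embeds into $\Cr_2$. By Lemma \ref{defect}, the converse part of Theorem \ref{Main} is thus reduced to the following statement.

\begin{Prop}\label{odd}
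If $G$ has odd order and is not of type (B) or (C), then $m(F,G)$ is bounded.
\end{Prop}

\subsection{Recognizing the groups (B) and (C)}

\begin{Lemma}\label{groups}
Let $G$ be a group of odd order and $N$ a normal subgroup with cyclic quotient. Then $G$ is of type (B) or (C) in each of the following cases:
\begin{enumerate}
\item $N$ is central and isomorphic to $\Z/5$ or to $(\Z/3)^j$, $1\le j\le3$;
\item $N=A\rtimes\langle\sigma\rangle$, where $\sigma$ is an automorphism of order $3$ of a two-dimensional torus $\TT$, the subgroup $A\subset\TT$ is normal in $G$, and $G$ acts on $A$ through powers of $\sigma$;
\item $N$ is isomorphic to $\Z/3$, $\Z/5$, $(\Z/3)^2$ or $H_{27}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Write $N=(\Z/p)^j$. Then $G$ is abelian with $j+1$ generators and $pG$ is cyclic, so $G$ is of type (B).

(2) Choose $h\in G$ which generates $G/N$ and centralizes $A$. Since the order is odd, $N/A$ is central in $G/A$, so $G/A$ is abelian. Thus $B=\langle A,h\rangle$ is abelian and normal. If $\sigma\in B$, then $G$ is abelian and $A\subset\TT^\sigma\cong\Z/3$, so (1) applies.

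Otherwise $G=B\rtimes\langle\sigma\rangle$. The character group $B^\vee$ contains $(B/A)^\vee$, which is generated by one $\sigma$-invariant element $e$. The quotient $A^\vee$ is a cyclic $\Z[\omega]$-module. If $f$ lifts its generator, then $(1+\sigma+\sigma^2)f=\varepsilon e$ for some $\varepsilon\in\Z$. Hence $B^\vee$ is a quotient of the rank three lattice with generators $f,\sigma f,\sigma^2f,e$ and this one relation. So $G$ is of type (C).

(3) The groups $\Z/3$ and $\Z/5$ have no non-trivial automorphisms of odd order, so (1) applies to them. In the other two cases $G$ acts unipotently on the Frattini quotient $(\Z/3)^2$ of $N$. So it normalizes a subgroup $A\subset N$ of index $3$. Take $\sigma\in N\setminus A$. As a $\sigma$-module, $A$ is $\TT^\sigma$ or $\TT[3]$. The image of $\langle\sigma\rangle$ is a maximal subgroup of odd order in $\Aut A$, so (2) applies.
\end{proof}

In the next three subsections $G$ is as in Proposition \ref{odd}. If $k$ is a $G$-invariant pencil, then $N$ denotes the kernel of the action on $k$. The group $G/N\subset\PGL_2(\C)$ is cyclic, so $N$ is not as in Lemma \ref{groups}.

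\subsection{The general fiber is a conic}
Let $R$ be a $G$-invariant ruling. Consider a non-trivial group of odd order acting on a conic over a field containing $\C$. It is cyclic, and its two fixed points have different tangent characters. So both points are rational.

\begin{Lemma}\label{split}
If $\alpha=0$, then $m(F,G)\le8$.
\end{Lemma}
\begin{proof}
Let $G_0$ be the kernel of the action on $R$. If $G_0=1$, then the conic $F^G/R^G$ has a point over the extension $R$ of odd degree. Hence $F=R(z)$ with $z$ invariant.

If $G_0\ne1$, put its fixed points at $z=0,\infty$. The group $G$ cannot swap them, so $g(z)=a_gz$ with $a_g\in R^*$. Two such actions which agree on $R$ and on $G_0$ differ by a cocycle of $G/G_0$ in $R^*$. They are isomorphic by Hilbert's Theorem 90.

In both cases $m(F,G)\le m(R,G/G_0)$. A group of odd order cannot swap the components of a singular fiber. So an equivariant minimal model of $R$ is a Hirzebruch surface or a del Pezzo surface, and it has at most $8$ moduli.
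\end{proof}

Now suppose $\alpha\ne0$. Then $G$ acts faithfully on $R$. The restriction $\Br(R^G)[2]\to\Br(R)$ is injective, so $(R,\alpha,G)$ determines $F^G/R^G$, and hence $(F,G)$. Apply Lemma \ref{base}. In case (2) the pair $(S,\Delta_S)$ lies in a bounded family. In case (3) one has $m(S,\Delta_S)\le c_1$ by Proposition \ref{rational}(2). In both cases $m(F,G)$ is bounded by Lemma \ref{descent}.

In case (1) there is an invariant pencil $k$ with $r(k,R)\le3$. Suppose $N=1$. Extensions of odd degree kill no residues, so $r(k^G,R^G)\le3$ and $F^G$ is rational over $k^G$. Then $F=k(x,y)$ with $x,y$ invariant, and $m(F,G)=0$.

Suppose $N\ne1$. Then $N$ is cyclic of order at least $7$, so it fixes each ramification point on $\PP^1_k$. Thus there is a coordinate $x$ with $g(x)=a_gx$ and $\alpha=(a,x)$, where $a,a_g\in k^*$. Replacing $a$ by the product of its $G$-conjugates, I may assume that $a$ is invariant. The class of $(a_g)$ in $H^1(G,k^*)$ has odd order, so after rescaling $x$ one has $a_g=b_g^2$ for a cocycle $(b_g)$.

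Write $F=k(u,v)$ with $u^2-av^2=x$. The formulas $g(u)=b_gu$, $g(v)=b_gv$ extend the action on $R$. By the uniqueness above, this is the given action up to isomorphism. It preserves the ruling $k(u/v)$, to which Lemma \ref{split} applies.

\subsection{The general fiber is a del Pezzo surface of degree at least $5$}
Let $Y/k$ be the generic fiber of an equivariant del Pezzo fibration, so that $\Pic(Y)^G$ has rank one. Let $\Gamma$ be the group of all lifts of elements of $G$ to $\overline Y$ by automorphisms of $\bar k$. It contains $\Pi=\Gal(\bar k/k)$ as a normal subgroup with quotient $G$. The subgroup $\Pi$ commutes with $N$, and $\Pic(\overline Y)^\Gamma$ has rank one. I keep this notation in the next subsection.

Let $K_Y^2\ge5$. If $N=1$, then $Y/G$ is rational over $k^G$, and $m(F,G)=0$ as above. So assume $N\ne1$. This excludes degree $5$, where $N$ would be $\Z/3$ or $\Z/5$. Degree $7$ and the surface $\mathbb F_1$ are excluded by minimality.

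\emph{Degree $6$.} Here $\Aut\overline Y=\TT\rtimes D$, where $D\cong\CS_3\times\Z/2$ is the symmetry group of the hexagon of lines. The group $\Gamma$ acts on $A=N\cap\TT$ through its image $\overline\Gamma\subset D$. If $N\ne A$, then Lemma \ref{groups}(2) applies. So $N\subset\TT$.

By minimality $\overline\Gamma$ is transitive on the lines. The image of $\Pi$ is normal of odd index in $\overline\Gamma$. Hence it contains either the inversion of $\TT$ or a rotation of order $3$. Since $\Pi$ commutes with $N$, this gives $|N|\le3$, a contradiction.

\emph{Degree $8$.} Since $|G|$ is odd, some element of $\Pi$ swaps the factors of $\overline Y=\PP^1\times\PP^1$. It commutes with $N$. So $N$ is cyclic and has four fixed points, with tangent characters $(\chi^{\pm1},\chi^{\pm1})$. The group $\Pi$ fixes each of the two points with characters $(\chi,\chi)$ and $(\chi^{-1},\chi^{-1})$, and $G$ cannot swap them. Projection from one of them reduces this case to the next.

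\emph{Degree $9$.} Here $Y=\PP^2_k$. A subgroup of odd order in $\PGL_3(\bar k)$ is either diagonalizable or of the form $A\rtimes\langle\sigma\rangle$, where $A\ne1$ is diagonal and $\sigma$ permutes the coordinate points cyclically.

Suppose $N$ is of the second form. If $|A|$ is $3$ or $9$, then $N$ is $(\Z/3)^2$ or $H_{27}$. Otherwise $A$ is the only abelian subgroup of index $3$, because another one would meet $A$ in a subgroup of $\TT^\sigma$ of order $|A|/3$. Then $\Gamma$ permutes the three fixed points of $A$, and Lemma \ref{groups}(2) applies. Both possibilities are excluded.

So $N$ is diagonalizable and has one or three isolated fixed points. If $\Gamma$ fixes one of them, then the projection from it is an invariant ruling with $\alpha=0$, and Lemma \ref{split} applies. Otherwise $\Gamma$ is transitive on three points, and $\Pi$ acts on them transitively or trivially. A transitive action would force $|N|=3$. Hence the three points are rational, and $G$ acts on $F=k(x,y)$ by monomial transformations with coefficients in $k^*$.

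Consider two such actions which agree on $k$, on the lattice of monomials, and on $N$. They differ by a cocycle of $G/N=\Gal(k/k^G)$ with values in the $k$-points of a $k^G$-torus. This cocycle is a coboundary. So there are only countably many such actions up to isomorphism, and $m(F,G)=0$.

\subsection{The general fiber is a del Pezzo surface of degree at most $4$}

\begin{Lemma}\label{rankone}
If $K_Y^2\le 4$ and $\rho(Y)=1$, then $m(F,G)\le c_1+3$. This holds for any finite group $G$.
\end{Lemma}
\begin{proof}
Proposition \ref{rational}(1) applies by Theorem \ref{surfaces}, so $m(Y/k)\le c_1$ by Lemma \ref{finite}. The action on $k$ is conjugate in $\PGL_2(\C)$ to one defined over $\overline\Q$, so it requires at most three more parameters. It has finitely many lifts to $Y$, because $\Aut Y$ is finite.
\end{proof}

From now on $\rho(Y)>1$. Put $V=K_Y^\perp\subset\Pic(\overline Y)\otimes\Q$. Then $V^\Pi\ne0$ and $V^\Gamma=0$.

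Suppose $N=1$. Then $G$ is cyclic of order prime to $30$. As $|W(E_8)|=2^{14}3^55^27$, the group $G$ acts on $V^\Pi$ through $\Z/7$. So $\dim V^\Pi=6$, and the root system in $V$ is $E_7$ or $E_8$. Elements of order $7$ in these Weyl groups are Coxeter elements of subsystems $A_6$, so $V^\Pi$ is spanned by such a subsystem. The pointwise stabilizer of $V^\Pi$ is generated by reflections in the roots orthogonal to $A_6$. There are no such roots in $E_7$, and there is one pair in $E_8$. Hence $\dim V^\Pi\ge7$, a contradiction.

So $N\ne1$. By \cite[Section 6]{DI} and Lemma \ref{groups}(3), one of the following holds:
\begin{enumerate}
\item[(i)] $\overline Y$ is the Fermat cubic, $\Aut\overline Y=(\Z/3)^3\rtimes\CS_4$, and $N$ either equals $(\Z/3)^3$ or has an element of order $9$;
\item[(ii)] $K_Y^2=2$, the group $\Aut\overline Y$ is $\Z/2\times\PSL_2(7)$ or $\Z/18$, and $N$ has an element of order $7$ or $9$ respectively;
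\item[(iii)] $\overline Y$ is the surface $y^2=x^3+u^6+uv^5$ of degree $1$, $\Aut\overline Y=\Z/30$, and $N=\Z/15$.
\end{enumerate}
In each case $\overline Y=Y_0\otimes\bar k$ for a complex surface $Y_0$ defined over $\Q$. This gives a homomorphism $\Gamma\to\Aut Y_0$. Let $\overline\Pi\subset\overline\Gamma$ be the images of $\Pi\subset\Gamma$. If $\overline\Pi=1$, then $G\subset\Aut Y_0\times\PGL_2(\C)$ acts on $Y_0\times\PP^1$, and $m(F,G)=0$. Suppose $\overline\Pi\ne1$. This group centralizes $N$, is normal of odd index in $\overline\Gamma$, and has a non-zero invariant vector in $V$.

In case (i) I claim that $\overline\Pi$ contains $\operatorname{diag}(1,1,1,\omega)$, up to the order of coordinates. An element of order $9$ generates its own centralizer, whose subgroup of order $3$ is generated by such a matrix. If $N=(\Z/3)^3$, then $\overline\Pi\subset N$, and $N$ is not central in $G$ by Lemma \ref{groups}(1). So $\overline\Pi$ is invariant under a $3$-cycle and contains its line of fixed vectors. This proves the claim. The quotient of $Y_0$ by this element is $\PP^2$, so $V^\Pi=0$, a contradiction.

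In case (ii) the centralizer of $N$ is cyclic, and its involution is the Geiser involution, which acts on $V$ as $-1$. So $\overline\Pi$, and hence $\overline\Gamma$, has odd order. But a group of odd order has an invariant vector in every rational representation of dimension $7$, a contradiction.

In case (iii) the subgroups of order $2$, $3$ and $5$ act by scaling $y$, $x$ and $v$. By the Lefschetz formula their generators have traces $-8$, $-4$ and $-2$ on the $8$-dimensional space $V$. None of them has an invariant vector, a contradiction.

This completes the proof of Proposition \ref{odd}.

\subsection{The group $\CA_5$}
I use the following result \cite[Theorem 4.1]{CKPZ}: if a standard conic bundle over $S$ is rational, then $|2K_S+\Delta_S|=\varnothing$. By \cite[Proposition 8.6]{Pr18}, the ruling then contains a pencil with $r\le3$ or has a model $\PP^2$ with $\deg\Delta\le5$. In particular, case (3) of Lemma \ref{base} does not occur.

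\begin{proof}[Proof of Theorem \ref{A5}(2)]
Let $G=\CA_5$. Suppose first that $G$ preserves a ruling $R$. If $G$ acts trivially on $R$, then $\alpha=0$, since $G$ has elements of order $3$. The subgroup $G\subset\PGL_2(R)$ is conjugate to a constant one over $\overline R$. The same holds over $R$ because its centralizer is trivial, so $m(F,G)=0$.

If $G$ is faithful on $R$ and $\alpha=0$, then the action is of type (b). Let $\alpha\ne0$ and apply Lemma \ref{base}. In case (2) the surface $S$ is $\PP^2$ or the quintic del Pezzo surface. On $\PP^2$ the only invariant reduced curve of degree at most $5$ is a smooth conic, which is not a ramification curve. On the quintic surface $\Delta_S$ would be an invariant anticanonical curve, but $H^0(-K_S)$ is a sum of two irreducible three-dimensional representations; see \cite[Chapter 6]{CS}. So there is an invariant pencil $k$ with $1\le r(k,R)\le3$. As $\CA_5$ has no orbits of length at most $3$ on $\PP^1$, it acts faithfully on $k$. The action is of type (c).

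Now suppose that $G$ preserves a del Pezzo fibration with generic fiber $Y/k$. If the action on $k$ is trivial, then by \cite[Theorem 1.8]{Kr} it is of type (a), or it comes from the product of $\PP^1$ with the plane or the quintic surface. The products have no moduli.

If the action on $k$ is faithful and $Y$ is $k$-rational, then it is of type (c). Suppose $Y$ is not $k$-rational. By Lemma \ref{rankone} I may assume $\rho(Y)>1$. Non-trivial rational representations of $\CA_5$ have dimension at least $4$, so $\rho(Y)\ge5$. A minimal model of $Y$ has $K^2\le4$ and $\rho\le2$. Hence $Y$ has degree $1$ and is the blow up at three $k$-points of a minimal conic bundle with $K^2=4$. Then the lattice $K_Y^\perp\subset\Pic Y$ is the orthogonal complement of $D_4$ in $E_8$, which is $D_4$. Its automorphism group has order $1152$ and does not contain $\CA_5$, a contradiction.
\end{proof}

\section{Construction of the families}

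Each construction below verifies the hypotheses of Lemma \ref{slice}, with $c_0$ as in Proposition \ref{Sarkisov}. To obtain an algebraic family of embeddings, I carry out the construction over the algebraic closure of the function field of the parameter space and spread it out. This replaces the parameter space by a finite cover of an open subset, which does not affect the defect.

\subsection{Conic bundles}

\begin{Prop}\label{typeA}
The groups of type (A) have unbounded moduli.
\end{Prop}
\begin{proof}
Let $G$ act faithfully on $R=\C(\PP^2)$ and let $\tau\in G$ be an involution. Put $R_0=R^G$ and $R_1=R^\tau$, and write $R=R_1(\sqrt\delta)$. By Castelnuovo's theorem $R_1=\C(p,q)$. Choose a smooth affine model $U_0$ of $R_0$ so small that its normalization $U_1$ in $R_1$ is \'etale over $U_0$ and open in $\mathbb A^2_{p,q}$, and that $\delta$ is a unit on $U_1$.

Let $f(p,q)$ be a general polynomial of degree $n\ge9$, and let $C_f$ be the smooth projective curve $f=0$. It maps birationally onto its image in $U_0$, and $\delta|_{C_f}$ is not a square by Bertini's theorem. The curves $C_f$ form a family of defect at most $8$. Put
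$$
\alpha_f=\operatorname{cor}_{R_1/R_0}(\delta,f)\in\Br(R_0)[2].
$$
Residues commute with corestriction, so $\alpha_f$ is ramified along the image of $C_f$. The restriction of $\alpha_f$ to $R$ is $\sum_{g\in G/\langle\tau\rangle}(g\delta,gf)$. It vanishes because every $g\delta$ is a square in $R$.

Period equals index over the function field of a surface over an algebraically closed field of characteristic zero \cite{dJ}. So $\alpha_f$ is the class of a conic over $R_0$; let $F_0$ be its function field. Then $G$ acts on $F=F_0\otimes_{R_0}R\cong R(z)$, and $F^G=F_0$.

The curve $C_f$ has gonality $n-1\ge8$. Hence $r(k,R_0)\ge8$ for every pencil $k\subset R_0$ of $F_0$. So the component of $R_0$ in the graph of $F_0$ consists of $R_0$ and these pencils. Each of its vertices determines $R_0$. It therefore determines $C_f$ up to finitely many choices, as one of the non-rational ramification curves. If $m(C_f)>c_0$, then $R_0$ is the only ruling of $F_0$ by Proposition \ref{Sarkisov}. So the conjugacy class determines $C_f$ up to finitely many choices, and Lemma \ref{slice} applies.
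\end{proof}

\subsection{Fibrations into toric surfaces}
Let a finite cyclic group act on a smooth projective rationally connected threefold $X$, and let $C$ be a curve of genus at least $2$. Let $n_1$ be the number of components of the fixed locus isomorphic to $C$, and $n_2$ the number of those birational to $C\times\PP^1$. Let $n_3$ be the number of factors of the intermediate Jacobian which are isomorphic to the Jacobian of $C$ and carry the trivial action. Then $I_C=n_1+2n_2-n_3$ is an equivariant birational invariant \cite[Proposition 5.2]{KTT}; see also \cite[Theorem 3.6]{CKK}. Both papers apply this to the threefolds $xyz=b(t)$ to prove non-linearizability.

\begin{Prop}
The groups of type (C) have unbounded moduli.
\end{Prop}
\begin{proof}
The $\sigma$-invariant characters of $(\C^*)^3$ are generated by one character $t$. The quotient of the character lattice by them is a free $\Z[\omega]$-module of rank one. Let $x$ lift its generator, and put $y=\sigma x$, $z=\sigma y$. Then $x,y,t$ is a basis and $xyz=t^\varepsilon$. Replacing $x$ by $xt^j$ and $t$ by $t^{\pm1}$, I may assume $\varepsilon\in\{0,1\}$.

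Let $n=|B|$. For a general monic polynomial $a$ of large degree $q$ put
$$
b(t)=t^\varepsilon a(t^n)/(t^{nq}-1).
$$
All zeros and poles of $b$ on $\PP^1$ are simple. The group $B\rtimes\langle\sigma\rangle$ acts faithfully on the rational threefold $xyz=b(t)$. Here $B$ scales the coordinates by the characters of the same names, and $\sigma$ permutes $x,y,z$.

Choose a smooth projective toric compactification $X_0$ of $(\C^*)^3_{x,y,z}$ on which the cyclic permutation is regular and $xyz$ is a morphism to $\PP^1$. This morphism is a product over $\C^*$. Its pullback $X$ by $b\colon\PP^1\to\PP^1$ is smooth, because $b$ is \'etale over $0$ and $\infty$. The threefold $X$ is a disjoint union of products of open subsets of $\PP^1$. So its odd Betti numbers vanish and $n_3=0$.

The curve $C_a\colon x^3=b(t)$ is a component of the fixed locus of $\sigma$. Hence it is one of the finitely many curves $C$ with $I_C\ne0$. Since $\Aut C_a$ is finite, $C_a$ determines the zeros of $b$ up to $\PGL_2(\C)$ and finitely many choices. So the family $C_a$ has defect at most $3$, and Lemma \ref{slice} applies.
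\end{proof}

\subsection{Fibrations into cubic surfaces}

\begin{Prop}
The groups $(\Z/3)^j\times\Z/3n$, $0\le j\le3$, have unbounded moduli.
\end{Prop}
\begin{proof}
For a general monic polynomial $a$ of large degree consider the surface
$$
x^3+y^3=a(t^{3n})(z^3+w^3)
$$
over $\C(t)$. It contains the skew lines $x+y=z+w=0$ and $x+\omega y=z+\omega w=0$, so it is rational. Let $\zeta$ be a primitive root of unity of order $3n$, and let $h$ act by $t\mapsto\zeta t$, $x\mapsto\zeta^nx$. Together with a group $(\Z/3)^j$ of diagonal automorphisms, $h$ generates the required group.

The quotient by $h$ is the surface
$$
Y_a\colon\quad ux^3+y^3=a(u)(z^3+w^3)
$$
over $\C(u)$, where $u=t^{3n}$. The field of definition of its lines is $\C(\sqrt[3]u,\sqrt[3]{a(u)})$. Some element of the Galois group acts on the Picard group as $\operatorname{diag}(\omega,1,1,1)$ does on that of the Fermat cubic, so $\rho(Y_a)=1$. The roots of $a$ are branch points of this field, so the family $Y_a/\C(u)$ has defect at most $3$. If $m(Y_a/\C(u))>c_0$, then the conjugacy class determines $Y_a/\C(u)$ by Corollary \ref{rigid}. Apply Lemma \ref{slice}.
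\end{proof}

\subsection{Fibrations into del Pezzo surfaces of degree one}
Let $\Lambda=K^\perp\subset\Z^{1,8}$ be the lattice $E_8$ and let $W$ be its Weyl group. For a field $k\supset\C$, call $\lambda\in\Hom(\Lambda,k)$ \emph{regular} if it vanishes on no root. The next lemma is classical; compare \cite{McM}.

\begin{Lemma}\label{period}
Consider triples consisting of a del Pezzo surface $Y$ of degree $1$ over $k$, a marking $\Pic Y=\Pic\overline Y\cong\Z^{1,8}$, and a cuspidal curve $Q\in|-K_Y|$. They have no non-trivial automorphisms. The restriction $\Lambda\to\Pic^0Q\cong k$ identifies their isomorphism classes with the regular $\lambda$ up to scalars.
\end{Lemma}
\begin{proof}
The marking presents $Y$ as the blow up of eight points $(s_i:s_i^3:1)$ on the cubic $yz^2=x^3$. The restriction sends $d\ell+\sum m_ie_i$ to $\sum m_is_i$, where $\ell$ is the class of a line. This defines a linear isomorphism $k^8\to\Hom(\Lambda,k)$. The projective automorphisms of the cubic rescale $(s_i)$. The blow up is a del Pezzo surface if and only if no root is effective, that is, if and only if $\lambda$ is regular.
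\end{proof}

I denote the corresponding $k$-rational surface by $Y_\lambda$.

\begin{Prop}\label{dP1}
Let $k=\C(t)$ and let $H\subset G\subset W\times\Aut(k/\C)$ be finite groups. Suppose that $H$ acts faithfully on $k$, that $k^H=k^G=\C(u)$, and that $\Lambda^H=0$. Suppose that $\lambda_0,\lambda_1\in\Hom(\Lambda,k)$ are linearly independent over $k$, that $\lambda_0$ is regular, and that $G$ multiplies both by the same character. Then $G$ has unbounded moduli.
\end{Prop}
\begin{proof}
For a general polynomial $a$ of large degree, $\lambda=\lambda_0+a(u)\lambda_1$ is regular and spans a $G$-invariant line. By Lemma \ref{period}, each $(w,\gamma)\in G$ is induced by a unique $\gamma$-semilinear automorphism of $Y_\lambda$. This gives a faithful action of $G$ on $k(Y_\lambda)\cong\C(\PP^3)$. The quotient $Y_a=Y_\lambda/H$ is a del Pezzo surface of degree $1$ over $\C(u)$ with $\rho(Y_a)=1$.

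Each of the finitely many cuspidal anticanonical curves on $\overline Y_a$ gives a point of $\PP(\Hom(\Lambda,\C))/W$ over $\overline{\C(u)}$. One of these is the class of $\lambda$, which is defined over $\C(u)$. This class determines $a$ up to $|W|$ choices. Allowing for a change of the coordinate $u$, the family $Y_a/\C(u)$ has defect at most $3$. Apply Corollary \ref{rigid} and Lemma \ref{slice}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Main}]
It remains to treat $\Z/5n$ and $\Z/5\times\Z/5n$. The characteristic polynomial of a Coxeter element of $W$ is the cyclotomic polynomial $\Phi_{30}$. Let $\lambda_0,\lambda_1\in\Hom(\Lambda,\C)$ be eigenvectors with eigenvalues $\xi$ and $\xi^{11}$, where $\xi$ has order $30$. They are injective on $\Lambda$, because $\Phi_{30}$ is irreducible. The sixth power $w$ of the Coxeter element has order $5$, has no invariants in $\Lambda$, and multiplies both vectors by $\xi^6$. Let $\gamma$ multiply $t$ by a primitive root of unity of order $5n$. Apply Proposition \ref{dP1} with $H=\langle(w,\gamma)\rangle$, and with $G=H$ or $G=\langle w\rangle\times\langle\gamma\rangle$.
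\end{proof}

\begin{proof}[Proof of Theorem \ref{A5}(1)]
The actions in Proposition \ref{typeA} are of type (b). For type (c), embed $G=H=\CA_5$ diagonally into $W(A_4)\times W(A_4)\subset W$, and let it act on $k$ as the icosahedral group. Then $\Lambda^G=0$. By Galois descent the invariant vectors form a $k^G$-structure on $\Hom(\Lambda,k)$. So two general invariant vectors satisfy the hypotheses of Proposition \ref{dP1}.

By Lemma \ref{slice} the resulting families can be chosen so that all members satisfy $m(Y_a/k^G)>c_0$. If $v$ is a $G$-invariant pencil or ruling of $F$, then $v^G$ is a pencil or a ruling of $F^G$. Corollary \ref{rigid} gives $v^G=k^G$, so $v=k$. Since $G$ acts faithfully on $k$, the action is neither of type (a) nor of type (b).
\end{proof}

\section{Subgroups of $\Cr_2$ and the remaining groups}

\begin{proof}[Proof of Corollary \ref{MainCor}]
The non-abelian finite simple subgroups of $\Cr_2$ are $\CA_5$, $\CA_6$ and $\PSL_2(7)$. So (2) and (3) follow from Theorem \ref{Main}.

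For (1), let $G\subset\Cr_2$ have odd order and consider a $G$-minimal surface. On a Hirzebruch surface $G$ has a fixed point, so it is abelian of rank at most $2$. On $\PP^2$ or on the sextic del Pezzo surface, $G$ lies in a torus or is of type (C). On a del Pezzo surface of degree at most $5$, it is abelian of rank at most $2$, or $\Z/7\rtimes\Z/3$, or $(\Z/3)^3\rtimes\Z/3$, or non-cyclic of order $27$. The two semidirect products are of type (C). A non-cyclic group of order $27$ has a normal subgroup $(\Z/3)^2$, so Lemma \ref{groups} applies to it.

Thus only the groups $\Z/l\times\Z/n$ with $l\mid n$ and $n$ odd can be exceptions. If a group of type (C) is abelian, then $B$ lies in the fixed subgroup of $\sigma$, which is $\C^*$ or $\Z/3\times\C^*$. So the group is of type (B). Finally, $\Z/l\times\Z/n$ is of type (B) exactly when $l\in\{3,5\}$, or when $l=1$ and $\gcd(n,15)>1$.
\end{proof}

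Question \ref{Q} remains open in general for groups of even order which are not simple and do not embed into $\Cr_2$. The constant $c$ is not explicit, and the method says nothing about the families of small dimension which come from Fano threefolds. The first case is the following.

\begin{Quest}
Is there a one-dimensional family of pairwise non-conjugate elements of order $7$ in $\Cr_3$?
\end{Quest}

\begin{thebibliography}{99}

\bibitem{ACPS} H. Ahmadinezhad, I. Cheltsov, J. Park, C. Shramov, \emph{Double Veronese cones with 28 nodes}, preprint, 2019.

\bibitem{Bir} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021), 347--405.

\bibitem{BLZ} J. Blanc, S. Lamy, S. Zimmermann, \emph{Quotients of higher-dimensional Cremona groups}, Acta Math. \textbf{226} (2021), 211--318.

\bibitem{CKK} L. Cavenaghi, L. Katzarkov, M. Kontsevich, \emph{Atoms meet symbols}, arXiv:2509.15831.

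\bibitem{CKPZ} L. Cavenaghi, L. Katzarkov, D. Pomerleano, Z. Zhang, \emph{An atomic approach to Shokurov's conic-bundle conjecture}, arXiv:2610.41174.

\bibitem{CI} D. Chan, C. Ingalls, \emph{The minimal model program for orders over surfaces}, Invent. Math. \textbf{161} (2005), 427--452.

\bibitem{CS} I. Cheltsov, C. Shramov, \emph{Cremona groups and the icosahedron}, CRC Press, 2016.

\bibitem{dJ} A. J. de Jong, \emph{The period-index problem for the Brauer group of an algebraic surface}, Duke Math. J. \textbf{123} (2004), 71--94.

\bibitem{DI} I. Dolgachev, V. Iskovskikh, \emph{Finite subgroups of the plane Cremona group}, Progr. Math. \textbf{269}, Birkh\"auser, 2009, 443--548.

\bibitem{GD} G. Gonz\'alez-Diez, \emph{Variations on Belyi's theorem}, Q. J. Math. \textbf{57} (2006), 339--354.

\bibitem{Isk} V. Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys \textbf{51} (1996), 585--652.

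\bibitem{KTT} A. Kresch, S. Tanimoto, Yu. Tschinkel, \emph{Intermediate Jacobians and Burnside invariants}, arXiv:2511.07101.

\bibitem{Kr} I. Krylov, \emph{Families of embeddings of the alternating group of rank $5$ into the Cremona group}, arXiv:2005.07354.

\bibitem{McM} C. McMullen, \emph{Dynamics on blowups of the projective plane}, Publ. Math. IH\'ES \textbf{105} (2007), 49--89.

\bibitem{Pr12} Yu. Prokhorov, \emph{Simple finite subgroups of the Cremona group of rank 3}, J. Algebraic Geom. \textbf{21} (2012), 563--600.

\bibitem{Pr18} Yu. Prokhorov, \emph{The rationality problem for conic bundles}, Russian Math. Surveys \textbf{73} (2018), 375--456.

\bibitem{Pr21} Yu. Prokhorov, \emph{Equivariant minimal model program}, Russian Math. Surveys \textbf{76} (2021), 461--542.

\bibitem{PS} Yu. Prokhorov, V. Shokurov, \emph{Tetragonal conic bundles}, arXiv:2611.09365.

\bibitem{ST} C. Shramov, A. Trepalin, \emph{Birational geometry of del Pezzo surfaces of degree $4$}, arXiv:2512.19660.

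\end{thebibliography}

\end{document}
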